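\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\overline{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Invariant forms on current groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact semisimple Lie group. Every real cohomology class of the loop
group of $G$ contains a left-invariant form. We study what remains of this fact for
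the group $G(M)$ of maps from an arbitrary closed manifold $M$ to $G$.

Alekseev and \v Severa assign to an acyclic differential graded Lie algebra $A$ a
current algebra $\SA(M,A)$, which extends $C^\infty(M,\g)$ by differential forms. For
every such $A$, we determine which classes of $G(M)$ come from local cocycles of
$\SA(M,A)$. For their algebra $D\g$, all classes have invariant representatives, in
every dimension. We prove that the Faddeev-Mickelsson-Shatashvili anomaly in dimension
$2n-3$ can be realized by a local central extension if and only if forms of degree
$2n-4$ are allowed.

For $C^\infty(M,\g)$ itself, we remove the locality assumption and find the image of
its continuous cohomology in the cohomology of $G(M)$. The proof also shows that, for a
family of $G$-bundles on $M$ parametrized by a sphere, Bott vanishing is the only
rational obstruction to being homologous to a flat family.
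\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the relation between cocycles of current algebras and the
topology of current groups.

Let $G$ be a compact connected semisimple Lie group with Lie algebra $\g$, $M$ be a
closed connected manifold, and $G(M)_0$ be the identity component of
$G(M)=C^\infty(M,G)$. An invariant polynomial $p\in(S^k\g^*)^\g$ transgresses to a class
$\eta_p\in H^{2k-1}(G)$, and integration over a $j$-cycle $\gamma$ in $M$ gives a class
$$
\int_\gamma\eta_p\in H^q(G(M)_0),\qquad q=2k-1-j .
$$
These classes generate the real cohomology. For $M=S^1$, all of them are represented by
left-invariant forms, that is, by Lie algebra cocycles \cite[Section 4.11]{PS}. The
first example is the Kac-Moody cocycle. In higher dimensions this breaks down. For
$\deg p=n\geq3$ and $\dim M=2n-3$, the class $\int_M\eta_p\in H^2(G(M)_0)$ is the
Faddeev-Mickelsson-Shatashvili (FMS) anomaly \cite{F,FS,Mickelsson}. It does not come
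from a central extension of $C^\infty(M,\g)$ (see \cite{Maier}), and the FMS cocycle
depends on a connection.

Alekseev and \v Severa \cite{AS} attach a current algebra $\SA(M,A)$ to every
differential graded Lie algebra (DGLA) $A$. The cone $C\g$ gives $C^\infty(M,\g)$, and
other acyclic DGLAs with $A^0=\g$ give extensions of it by differential forms. All the
corresponding groups are homotopy equivalent to $G(M)$, but they carry different
invariant forms. In particular, the FMS anomaly becomes central for the DGLA $D\g$
introduced in \cite{AS}. This raises two questions: which classes does a given current
algebra see, and how large must a current algebra be to see a given class?

Our first result answers the first question for local cocycles, for all $A$, all $M$
and all degrees (see Theorem \ref{thm:local}). Truncating the Chevalley-Eilenberg
algebra of $A$ defines a decreasing sequence of subalgebras $F_j(A)\subset H^*(G)$. The
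classes of local cocycles are exactly the linear combinations of $\int_\gamma\eta$ with
$\dim\gamma=j$ and $\eta\in F_j(A)$. The cocycles may involve derivatives of any order
and distributional coefficients, and no covariance under diffeomorphisms is assumed.

This has two consequences. On the group integrating $\SA(M,D\g)$, \emph{every}
cohomology class contains a left-invariant form (see Theorem \ref{thm:Dg}). So this
property of loop groups extends to all dimensions once $C\g$ is replaced by $D\g$. In
the opposite direction, if a current algebra made of forms of degree at most $s$ has a
local cocycle representing a generator $\int_\gamma\eta_p$ of degree $q\geq 2$, then
$$
\dim\gamma\leq(q-1)(s+1)
$$
(see Theorem \ref{thm:bound}). For central extensions this bound is sharp. The FMS
anomaly can be made central with forms of degree up to $\dim M-1$, the degree dual to a
connection, and no choice of $A$ does it with less (see Theorem \ref{thm:fms}).

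The second part of the paper concerns the ordinary current algebra, for which we treat
all continuous cocycles. According to \cite[Section 4.11]{PS}, Quillen observed that
$\int_\gamma\eta_p$ has an invariant representative if $\dim\gamma<\deg p$, and that
usually it has none otherwise. We prove that the image of the continuous cohomology of
$C^\infty(M,\g)$ is precisely the subalgebra generated by Quillen's classes (see Theorem
\ref{thm:all}). To rule out non-local cocycles, we produce enough homology classes of
$G(M)$ made discrete. We show that a family of $G$-bundles on $M$ parametrized by a
sphere is rationally homologous to a flat family as soon as it satisfies the Bott
vanishing conditions (see Theorem \ref{thm:flat}).

Cocycles obtained from the evaluation map and the Weil algebra are classical in the
theory of anomalies \cite{BCRS}, and truncated Weil algebras come from the theory of
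foliated bundles \cite{KT}. Brylinski \cite{Br} constructs transgressed classes in the
differentiable cohomology of $G(M)$, and Kumar \cite{Kumar} gives obstructions to
\emph{bi}-invariant representatives. For Bott vanishing in families of flat connections
see \cite{BR}, and for the related stable theory, the algebraic $K$-theory of
$C^\infty(M)$, see \cite{Karoubi,Bunke}. Our Mayer-Vietoris argument follows the ideas of
Mather and Thurston on diffeomorphism groups \cite{Thurston}. The computation on the
torus is close to the study of commuting elements in \cite{KTT}.

Two questions remain open. We do not treat non-local cocycles for general $A$, and we
do not determine the optimal $s$ in general when $q\geq3$.

The paper is organized as follows. Section 2 collects what we need about mapping groups
and current algebras. In Section 3, we find the classes of local cocycles. In Section 4,
we apply the result to $D\g$ and to the FMS anomaly. Section 5 is devoted to flat
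families. In Section 6, we deduce the theorems on $C^\infty(M,\g)$ and on the discrete
group $G(M)$.

\section{Mapping groups and current algebras}
In this section, we fix notation and recall the constructions of \cite{AS}. Homology
and cohomology have real coefficients unless indicated otherwise.

\subsection{Cohomology of $G(M)$}\label{sec:thom}
Choose homogeneous generators $p_i$ of $(S\g^*)^\g=H^*(BG)$ which are rational classes.
Put $k_i=\deg p_i$ and $\eta_i=\eta_{p_i}$. Rationally, $G$ is the product of the spheres
$S^{2k_i-1}$, and also a product of Eilenberg-MacLane spaces. By Thom's theorem
\cite{Thom},
\begin{equation}\label{eq:pi}
\pi_q(G(M))\otimes\Q\cong\bigoplus_iH^{2k_i-1-q}(M,\Q),\qquad q\geq1 .
\end{equation}
Let $\ev:G(M)_0\times M\to G$ be the evaluation map. For $\gamma\in H_j(M)$ and
$\eta\in H^{q+j}(G)$, we write $\int_\gamma\eta\in H^q(G(M)_0)$ for the slant product of
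$\ev^*\eta$ with $\gamma$. The classes $\int_\gamma\eta_i$ of positive degree, with
$\gamma$ running through a basis of $H_*(M)$, are dual to a basis of \eqref{eq:pi}. They
freely generate $H^*(G(M)_0)$. Since $\ev^*\eta_i$ vanishes on $\{1\}\times M$, the class
$\int_\gamma\eta$ is decomposable whenever $\eta$ is.

\subsection{Current algebras of acyclic DGLAs}
We call a DGLA $A=\bigoplus_{w\geq0}A^{-w}$ \emph{admissible} if it is acyclic,
$A^0=\g$, all $A^{-w}$ are finite-dimensional, and the action of $\g$ integrates to $G$.
For a manifold $U$, the current algebra is
$$
\SA(U,A)=(\Omega(U)\otimes A)^0_{\rm closed}\cong\bigoplus_{w\geq0}\Omega^w(U)\otimes V^{-w},
\qquad V=\ker d_A .
$$
We say that $A$ has \emph{order at most $s$} if $V^{-w}=0$ for $w>s$. Equivalently,
$A^{-w}=0$ for $w>s+1$.

The group $\SG(U,A)$ consists of products $\hat g=g\exp(u)$, where $g:U\to G$ and
$u\in(\Omega(U)\otimes A^{<0})^0$, such that $\hat g^{-1}(d+d_A)\hat g=0$. It is
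contravariant in $U$, and it equals $G$ if $U$ is a point.

The cone $C\g$ is admissible of order $0$. The DGLA $D\g$ is the semi-direct sum of $\g$,
with elements $l(x)$, and the free Lie algebra on $\bigoplus_{n\geq1}S^n\g$, with
generators $\I(x^n)$ of degree $1-2n$. In terms of $i(x)=\sum_n\I(x^n)$, its differential
is $di(x)=[i(x),i(x)]/2+l(x)$. We use three results of \cite{AS}:
\begin{itemize}
\item $D\g$ is acyclic, and hence admissible.
\item $l(\theta)-i(t)\in W\g\otimes D\g$ satisfies the Maurer-Cartan equation
$d\Theta+[\Theta,\Theta]/2=0$. Here $\theta$ and $t$ are the connection and the
curvature in the Weil algebra $W\g$.
\item The projection $\SG(M,D\g)\to G(M)$ has a section. It is given by an explicit
formula in $g$ and $dg$, so it is smooth.
\end{itemize}

\begin{prop}\label{prop:universal}
Let $A$ be admissible. There is a DGLA homomorphism $D\g\to A$ equal to the identity on
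$\g$, and the projection $\SG(M,A)\to G(M)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Choose an equivariant map $h:V\to A$ with $d_Ah={\rm id}$. By induction on $n$, send
$\I(x^n)$ to $h$ applied to the image of $d\I(x^n)$. This defines the homomorphism. It
follows that $\SG(M,A)\to G(M)$ has a smooth section. The kernel is identified by the
exponential map with the vector space $(\Omega(M)\otimes A^{<0})^0_{\rm closed}$.
\end{proof}

A continuous $q$-cochain of $\SA(M,A)$ is given by a distribution on $M^q$. We call the
cochain \emph{local} if this distribution is supported on the diagonal $M\subset M^q$. A
continuous cocycle defines a closed left-invariant form on $\SG(M,A)$. By Proposition
\ref{prop:universal}, this form determines a class in $H^*(G(M)_0)$, and we say that the
cocycle \emph{represents} this class.

\section{Local cocycles and truncated Weil algebras}

Let $A$ be admissible. Its Chevalley-Eilenberg algebra $C^*(A)$ is freely generated by
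the spaces $(A^{-w})^*$, placed in degree $w+1$. We give these generators \emph{weight}
$w$. A monomial of length $q$ and weight $w$ has degree $q+w$. The part of the
differential dual to the bracket preserves the weight, and the part dual to $d_A$ raises
it by one. A Maurer-Cartan element $\Theta\in R\otimes A$, for a commutative differential
graded algebra $R$, defines a homomorphism $C^*(A)\to R$, which we write as
$e\mapsto e(\Theta)$. We denote the dual chain complex by $C_*(A)$.

Let $W_j(A)$ be the quotient of $C^*(A)$ by the elements of weight greater than $j$.
Then $W_0(A)=\wedge\g^*$ computes $H^*(G)$, and we put
$$
F_j(A)={\rm im}\bigl(H^*(W_j(A))\to H^*(G)\bigr).
$$
For $A=C\g$, we have $C^*(A)=W\g$, and $W_j(A)$ is the usual truncated Weil algebra.

\begin{thm}\label{thm:local}
Let $A$ be admissible and $q\geq1$. The classes in $H^q(G(M)_0)$ represented by local
cocycles of $\SA(M,A)$ form the subspace spanned by all $\int_\gamma\eta$, where $j\geq0$,
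$\gamma\in H_j(M)$, and $\eta\in F_j(A)$ is of degree $q+j$.
\end{thm}

\subsection{Construction of cocycles}
We begin with the easier inclusion.

\begin{prop}\label{prop:construct}
If $\gamma\in H_j(M)$ and $\eta\in F_j(A)$, then $\int_\gamma\eta$ is represented by a
local cocycle of $\SA(M,A)$.
\end{prop}

\begin{proof}
Choose $e\in C^*(A)$ such that $de$ has only components of weight greater than $j$ and
the weight zero component $e_0$ represents $\eta$. Write $\GG=\SG(M,A)$, and let
$g\exp(u)$ be the tautological element. On $\GG\times M\times[0,1]$, consider
$$
\Theta=\hat g_r^{-1}(d+d_A)\hat g_r,\qquad \hat g_r=g\exp(ru),\quad r\in[0,1],
$$
where $d$ is the total de Rham differential. This is a gauge transform of $g^{-1}dg$, so
it is a Maurer-Cartan element.

The $A$-valued forms whose $A^{-w}$-component has degree at least $w$ along $M$, for all
$w$, form a sub-DGLA. It contains $ru$ and $g^{-1}dg$, and hence it contains $\Theta$.
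Therefore $(de)(\Theta)$ has degree greater than $j$ along $M$, and
$\int_\gamma e(\Theta)$ is a closed form on $\GG\times[0,1]$.

At $r=0$, this form is $\int_\gamma e_0(g^{-1}dg)$, whose class is $\int_\gamma\eta$. At
$r=1$, the equation defining $\GG$ shows that $\Theta$ is the left-invariant
Maurer-Cartan form of $\GG$. So at $r=1$ we obtain a left-invariant form, and the
corresponding cocycle is local.
\end{proof}

\subsection{A homomorphism defined by a partition of unity}
Fix a finite good cover $\{U_v\}$ of $M$ and a subordinate partition of unity $\{\chi_v\}$.
For a set of indices $I$, put $U_I=\bigcap_{v\in I}U_v$. Let $\Lambda$ be the exterior
algebra on generators $\epsilon_v$ of degree $-1$, with differential
$\partial\epsilon_v=1$. In $\Lambda\otimes\Omega(M)$, consider the elements
$$
\tau=-\sum_v\epsilon_v\chi_v,\qquad\sigma=d\tau .
$$
Here $\tau$ is odd, $\sigma$ is even, $\partial\tau=-1$ and $\partial\sigma=0$.

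\begin{prop}\label{prop:phi}
The formulas $\phi(x)=x$ for $x\in\g$ and
$$
\phi(a)=\sigma^w\,a-\tau\sigma^{w-1}\,d_Aa\qquad\text{for }a\in A^{-w},\ w\geq1,
$$
define a DGLA homomorphism $\phi:A\to\Lambda\otimes\SA(M,A)$.
\end{prop}

\begin{proof}
The coefficients of $\phi(a)$ have degree zero in $\Omega(M)\otimes A$, and
$$
(d+d_A)\phi(a)=\sigma^wd_Aa-\sigma^wd_Aa=0 .
$$
So they belong to $\SA(M,A)$. Next, $\partial\phi(a)=\sigma^{w-1}d_Aa=\phi(d_Aa)$. Finally,
let $b\in A^{-w'}$, with $w+w'\geq1$. Since $\tau^2=0$,
$$
[\phi(a),\phi(b)]=\sigma^{w+w'}[a,b]-\tau\sigma^{w+w'-1}\bigl([d_Aa,b]+(-1)^w[a,d_Ab]\bigr)=\phi([a,b]).
$$
\end{proof}

The homomorphism $\phi$ induces a chain map
$$
\Phi:C_*(A)\to\Lambda\otimes C_*(\SA(M,A)),\qquad\Phi(z)=\sum_I\epsilon_I\,\Phi_I(z).
$$
If $z$ has weight $w$, only the sets $I$ with $|I|=w$ occur. On an open set where
$\chi_v=0$, the generator $\epsilon_v$ occurs neither in $\tau$ nor in $\sigma$. Hence,
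\begin{equation}\label{eq:support}
\Phi_I(z)\text{ restricts to zero on a neighborhood of every point of }M\setminus U_I .
\end{equation}

\subsection{Local chains}
Write $\SA(U,A)$ as the space of sections of a vector bundle $E$. For $q\geq1$, let
$\ZZ_q(U)$ be the space of germs, along the diagonal of $U^q$, of antisymmetric smooth
sections of $E^{\boxtimes q}$. Put $\ZZ_0=0$. The bracket is a bidifferential operator, so
the Chevalley-Eilenberg differential makes $\ZZ_*$ a complex of sheaves on $M$. These
sheaves are fine: one can multiply by $\frac1q\sum_a\chi_v(x_a)$. Therefore, the map
$$
\ZZ_*(M)\to\check C(\ZZ_*)
$$
to the total alternating \v Cech complex of our cover is a quasi-isomorphism. A local
$q$-cocycle defines a linear functional on $H_q(\ZZ_*(M))=H_q(\check C(\ZZ_*))$.

The constant currents give a chain map $C_*(\g)\to\ZZ_*(U)$, and so a map
\begin{equation}\label{eq:constants}
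\bigoplus_jH^j(M)\otimes H_{q+j}(G)\to H_q(\check C(\ZZ_*)).
\end{equation}

\begin{prop}\label{prop:cech}
If $\ell\in H_{q+j}(G)$ is annihilated by $F_j(A)$, then the map \eqref{eq:constants}
vanishes on $H^j(M)\otimes\ell$.
\end{prop}

\begin{proof}
Represent $\ell$ by a cycle in $C_*(\g)$. The complex dual to $W_j(A)$ consists of the
chains of weight at most $j$. By assumption, $\ell$ is the boundary of such a chain $z$.

Let $\Lambda'$ be the exterior algebra on generators $e_v$, with differential
$\delta=\sum_ve_v\wedge$. It is a differential $\Lambda$-module, with $\epsilon_v$ acting
as $\partial/\partial e_v$. Restricting the coefficient of $e_J$ to $U_J$ defines a chain
map
$$
{\rm res}:(\Lambda')^{\geq1}\otimes\ZZ_*(M)\to\check C(\ZZ_*).
$$
Write a real \v Cech $j$-cocycle as an element $u\in(\Lambda')^{j+1}$. The cocycle
condition says that the coefficient of $e_J$ in $\delta u$ vanishes whenever
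$U_J\neq\emptyset$.

Since the weight of $z$ is at most $j$, the element $\Phi(z)u$ lies in
$(\Lambda')^{\geq1}\otimes\ZZ_*(M)$. The boundary of ${\rm res}(\Phi(z)u)$ is
$$
{\rm res}(\ell\,u)\pm{\rm res}(\Phi(z)\,\delta u).
$$
On $U_J$, the second term is a linear combination of chains $\Phi_I(z)$ with
$U_I\cap U_J=\emptyset$. It vanishes by \eqref{eq:support}. Hence, ${\rm res}(\ell\,u)$ is
a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $S_*(U)$ be the complex of smooth singular chains of $\SG(U,A)$. To a $q$-simplex with
Maurer-Cartan form $\sum_a\vartheta_a\,ds_a$ we assign the germ of
$$
\int_{\Delta^q}\vartheta_1\wedge\dots\wedge\vartheta_q\,ds_1\cdots ds_q .
$$
By the Maurer-Cartan equation and the Stokes formula, this is a chain map
$S_*(U)\to\ZZ_*(U)$, natural in $U$. For $U=M$, its composition with a local cocycle $c$
is integration of the left-invariant form defined by $c$. Thus the class represented by
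$c$, viewed as a functional on homology, factors as
\begin{equation}\label{eq:factor}
H_q(G(M)_0)\to H_q(\check C(S_*))\to H_q(\check C(\ZZ_*))\xrightarrow{\ c\ }\R .
\end{equation}

If $U_J\neq\emptyset$, a smooth contraction of $U_J$ deforms $\SG(U_J,A)$ to the subgroup
$G$ of constants. Therefore,
$$
H_q(\check C(S_*))\cong\bigoplus_jH^j(M)\otimes H_{q+j}(G),
$$
and the second arrow in \eqref{eq:factor} is the map \eqref{eq:constants}. To identify the
first arrow, note that evaluation gives natural chain maps
$S_*(U)\to\Hom(C^{\rm sing}_*(U),C^{\rm sing}_*(G))$, which are quasi-isomorphisms for
$U=U_J$. So the first arrow is dual to $\gamma\otimes\eta\mapsto\pm\int_\gamma\eta$.

By Proposition \ref{prop:cech}, the composition of the last two arrows is an element of
$\bigoplus_jH_j(M)\otimes F_j(A)$. Hence, the class of $c$ lies in the subspace described
in the theorem. The converse is Proposition \ref{prop:construct}.
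\end{proof}

\section{The DGLA $D\g$ and the FMS anomaly}

Theorem \ref{thm:local} reduces our questions to the algebra of $A$. Recall the
definition of transgression: if $e\in W\g$ and $de=p(t)$, then $e|_{t=0}$ represents
$\eta_p$. In $W\g=C^*(C\g)$, the weight of $p(t)$ is $\deg p$. Hence,
\begin{equation}\label{eq:quillen}
\eta_p\in F_j(C\g)\qquad\text{for }j<\deg p ,
\end{equation}
and Proposition \ref{prop:construct} gives Quillen's cocycles.

\subsection{Invariant forms for $D\g$}

\begin{thm}\label{thm:Dg}
For $p\in(S^k\g^*)^\g$ and $j\leq2k-2$, we have $\eta_p\in F_j(D\g)$. Consequently, every
class in $H^*(G(M)_0)$ is represented by a continuous cocycle of $\SA(M,D\g)$.
\end{thm}

\begin{proof}
Since $p$ is invariant, there is a linear functional $p'$ on $(D\g)^{1-2k}$ which vanishes
on all brackets and satisfies $p'(\I(x^k))=p(x)$. It is the cocycle of the central
extension $D_p\g$ of \cite{AS}. Elements of degree $-2k$ are sums of brackets, and so are
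their differentials. Thus $p'$ is a closed element of $C^{2k}(D\g)$, of weight $2k-1$.

The cohomology of $C^*(D\g)$ vanishes in positive degrees, as one sees by filtering by
length and using that $D\g$ is acyclic. So $p'=de$, and $e$ is a cocycle of $W_j(D\g)$ for
$j\leq2k-2$. The homomorphism $C^*(D\g)\to W\g$ defined by $l(\theta)-i(t)$ sends $p'$ to
$\pm p(t)$. At $t=0$, it becomes the projection to weight zero. Hence, the weight zero
component of $e$ represents $\pm\eta_p$.

By Proposition \ref{prop:construct}, all generators of $H^*(G(M)_0)$ are represented by
cocycles. So are their products.
\end{proof}

\subsection{A lower bound for the order}

\begin{thm}\label{thm:bound}
Let $p\in(S^k\g^*)^\g$ be indecomposable, $0\neq\gamma\in H_j(M)$, and $q=2k-1-j\geq2$. Let
$A$ be admissible of order at most $s$. If $\int_\gamma\eta_p$ is represented by a local
cocycle of $\SA(M,A)$, then
$$
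j\leq(q-1)(s+1).
$$
\end{thm}

The proof uses the sub-DGLA $E\g\subset D\g$ generated by $l(x)$ and $\I(x)$, without the
higher contractions. It is closely related to the complexes studied in \cite{Pirashvili}.
Unlike $D\g$, it is not acyclic.

\begin{prop}\label{prop:Eg}
The inclusion $\g\subset E\g$ induces an isomorphism $H_*(G)\cong H(C_*(E\g))$. Every
primitive class $\ell\in H_N(G)$ is represented in $C_*(E\g)$ by a chain of length one,
that is, by a closed element of $(E\g)^{1-N}$.
\end{prop}

\begin{proof}
Filter $C_*(E\g)$ by weight. The associated graded complex computes the homology of the
graded Lie algebra $\g\ltimes\mathcal L$, where $\mathcal L$ is free on a copy of $\g$. The
homology of $\mathcal L$ is $\R\oplus\g$, and $H_*(\g,\g)=0$ because $\g$ is semisimple.
By the Hochschild-Serre spectral sequence, there is no homology in positive weight. This
proves the first statement.

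Since $H^0(E\g)=0$, there is a quasi-isomorphism to $E\g$ from a DGLA of finite type
concentrated in negative degrees. The Chevalley-Eilenberg algebra of the latter is a
simply connected Sullivan algebra, and its cohomology $H^*(G)$ is free. So its minimal
model has zero differential, and the Hurewicz map $H^{1-N}(E\g)\to H_N(G)$ is an
isomorphism onto the primitive classes.
\end{proof}

\begin{prop}\label{prop:weights}
Let $B=B^0\oplus\dots\oplus B^{-c}$ be a graded Lie algebra generated by
$B^0\oplus B^{-1}$. Its homology of length $m\geq1$ vanishes in weights greater than
$(m-1)c+1$.
\end{prop}

\begin{proof}
It suffices to show that, modulo boundaries, every monomial is a sum of monomials having
a factor of weight at most one. Suppose that the smallest weight of a factor is $w\geq2$.
We may assume that the monomial is $[x,y]\wedge\xi$, with $x\in B^{-1}$ and
$y\in B^{1-w}$. It is one of the terms in the boundary of $x\wedge y\wedge\xi$, and all
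other terms contain $x$ or $y$ as a factor. We conclude by induction on $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $N=2k-1=q+j$. Apply Theorem \ref{thm:local} and compare the two sides modulo
decomposable classes, using Section \ref{sec:thom}. We find that $F_j(A)$ contains an
indecomposable class $\eta$ of degree $N$. Choose a primitive $\ell\in H_N(G)$ with
$\langle\eta,\ell\rangle\neq0$.

Suppose that $j>(q-1)(s+1)$. Let $B$ be the image of $E\g$ under a homomorphism
$D\g\to A$ as in Proposition \ref{prop:universal}. By restriction, $\eta$ lifts to
$H^N(W_j(B))$. For $w>j$, the obstruction to lifting a class of degree $N$ from
$W_{w-1}(B)$ to $W_w(B)$ lies in the cohomology of the graded Lie algebra $B$, in weight
$w$ and length $N+1-w\leq q$. Since $w>(q-1)(s+1)+1$, this group vanishes by Proposition
\ref{prop:weights}. Hence, $\eta$ extends to a cocycle $e\in C^N(B)$.

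Let $z\in(E\g)^{1-N}$ represent $\ell$, as in Proposition \ref{prop:Eg}. Its image in $B$
is zero, because $N-1>j>s+1$. Therefore $\langle\eta,\ell\rangle=\langle e,z\rangle=0$, a
contradiction.
\end{proof}

\subsection{Central extensions}

\begin{thm}\label{thm:fms}
Let $p\in(S^n\g^*)^\g$ be indecomposable and $0\neq\gamma\in H_{2n-3}(M)$. There is an
admissible DGLA $A$ of order at most $s$ such that the FMS class
$\int_\gamma\eta_p\in H^2(G(M)_0)$ is represented by a local $2$-cocycle of $\SA(M,A)$ if
and only if $s\geq2n-4$.
\end{thm}

\begin{proof}
Necessity is the case $q=2$ of Theorem \ref{thm:bound}.

For sufficiency, put $j=2n-3$. Let $J\subset D\g$ be the sum of all components of degree
less than $-j$ and of $J^{-j}=d\bigl((D\g)^{-j-1}\bigr)$. This is an acyclic differential
ideal, so $A=D\g/J$ is admissible of order at most $j-1=2n-4$. There is an exact sequence
of complexes
$$
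0\to W_j(A)\to W_j(D\g)\to C^*\bigl(\g,(J^{-j})^*\bigr)[-j-1]\to0 .
$$
In degree $2n-1=j+2$, the cohomology of the last term is $H^1(\g,(J^{-j})^*)$, which
vanishes by Whitehead's lemma. By Theorem \ref{thm:Dg}, we have $\eta_p\in F_j(D\g)$, and
hence $\eta_p\in F_j(A)$. It remains to apply Proposition \ref{prop:construct}.
\end{proof}

\begin{rem}
For $n=2$, we recover the Kac-Moody cocycle, with $s=0$. For $n=3$, the truncated FMS
algebra of \cite{AS} is built from functions and $2$-forms, so its order is minimal. For
$G=SU(N)$ with $N\geq4$, the anomaly on a $5$-manifold requires $4$-forms, however many
fields of lower degree are added.
\end{rem}

\section{Flat families}

A left-invariant form on $G(M)$, local or not, descends to the quotient of $G(M)$ by the
same group made discrete. In this section, we show that many spheres in $G(M)$ become
rationally trivial in this quotient.

\subsection{The spaces $X(K)$}
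Throughout the section, $K$ is a compact subset of a manifold, regarded together with the
germ of this manifold along $K$. Morphisms $K\to L$ are germs of smooth maps which send
$K$ to $L$.

Let $G_\bullet(K)$ be the simplicial group whose $n$-simplices are germs along
$K\times\Delta^n$ of smooth maps to $G$. Denote its group of vertices by $G(K)^\delta$,
and put
$$
\BB(K)=G(K)^\delta\backslash G_\bullet(K),\qquad X(K)=\Q_\infty\BB(K).
$$
Here $\Q_\infty$ is the Bousfield-Kan completion. We need two of its properties.
\begin{itemize}
\item If $Z$ is connected and $H_1(Z,\Q)=0$, then $\Q_\infty Z$ is simply connected and
$Z\to\Q_\infty Z$ is a rational homology equivalence \cite[VII.3.2]{BK}.
\item $\Q_\infty$ preserves a fibration sequence of connected spaces if the fundamental
group of the base acts trivially on the rational homology of the fiber \cite[II.5.1]{BK}.
\end{itemize}

Fix a smooth based map $f:S^{2k-1}\to G$. Define $Y(K)$ in the same way as $G_\bullet(K)$,
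with $S^{2k-1}$ in place of $G$. By smooth approximation, it is weakly equivalent to the
space of continuous maps $K\to S^{2k-1}$. Composition with $f$ gives a natural map of
pointed spaces
$$
\rho:Y(K)\to G_\bullet(K)\to\BB(K)\to X(K).
$$
From now on, all homotopy groups are tensored with $\Q$.

\begin{thm}\label{thm:vanish}
For every closed manifold $M$ and $1\leq q<k$, the map $\rho:\pi_qY(M)\to\pi_qX(M)$ is zero.
\end{thm}

We first establish a Mayer-Vietoris property. Then we prove the theorem for a torus, pass
to cubes, and reach arbitrary manifolds by a transfer.

\begin{prop}\label{prop:MV}
The spaces $X(K)$ are simply connected. For compact subsets $K_1,K_2$ of a manifold,
$X(K_1\cup K_2)$ is the homotopy fiber product of $X(K_1)$ and $X(K_2)$ over
$X(K_1\cap K_2)$.
\end{prop}

\begin{proof}
Let $K'\subset K$, and let $G_\bullet(K,K')$ be the kernel of the restriction map. Denote
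by $\BB(K,K')$ its quotient by its group of vertices.

A simplex of $\BB(K')$ has a unique representative $g(x,s)$ equal to $1$ at the first
vertex $s_0$. It extends to $K$ by the formula
$$
g\bigl(x,(1-\chi(x))s_0+\chi(x)s\bigr),
$$
where $\chi$ is a cut-off function equal to $1$ near $K'$. Thus the image of $G_\bullet(K)$
in $G_\bullet(K')$ is a covering space of $\BB(K')$. Surjections of simplicial groups are
Kan fibrations, and so we obtain a fibration sequence of connected simplicial sets
\begin{equation}\label{eq:fibration}
\BB(K,K')\to\BB(K)\to\BB(K').
\end{equation}

We claim that $\pi_1\BB(K,K')$ is perfect. It is the group of homotopy classes of paths
$g_t$ in $G_\bullet(K,K')$ with $g_0=1$, under the pointwise product. It is generated by
paths with values close to $1\in G$. Since $\g$ is semisimple, there are
$\xi_1,\dots,\xi_m\in\g$ such that $\sum_a(\Ad_{\exp\xi_a}-1)\g=\g$. The map
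$$
\g^m\to G,\qquad(y_a)\mapsto\prod_a[\exp\xi_a,\exp y_a]
$$
is then a submersion at $0$. Let $y_a(g)$ be a smooth local section with $y_a(1)=0$. Choose
$\chi$ equal to $0$ near $K'$ and to $1$ near the support of the path. Then
$$
g_t=\prod_a[\exp(\chi\xi_a),\exp y_a(g_t)] .
$$
With fixed endpoints, this path is homotopic to the product of the commutators of the
paths $\exp(t\chi\xi_a)$ and $\exp y_a(g_t)$. This proves the claim. For $K'=\emptyset$, it
shows that $X(K)$ is simply connected.

Next, the monodromy of \eqref{eq:fibration} is trivial on homology. A loop in $\BB(K')$
lifts to a path $a(x,t)$ in $G_\bullet(K)$ starting at $1$. Transport along the loop is
right multiplication by this path, so the monodromy is conjugation by $a(x,1)$. The
simplices of a finite subcomplex of $\BB(K,K')$ are supported in a common compact subset of
$K\setminus K'$. Choose $\chi$ equal to $1$ near this subset and to $0$ near $K'$. The path
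$a(x,\chi(x)t)$ lies in $G_\bullet(K,K')$, and its endpoint induces the same conjugation on
the subcomplex. Hence, on the subcomplex, the monodromy is homotopic to the inclusion.

It follows that the homotopy fiber of $X(K)\to X(K')$ is $\Q_\infty\BB(K,K')$. Finally, the
restriction $G_\bullet(K_1\cup K_2,K_2)\to G_\bullet(K_1,K_1\cap K_2)$ is an isomorphism,
with inverse the extension by $1$. So the two parallel homotopy fibers in the
Mayer-Vietoris square agree.
\end{proof}

The functor $Y$ has the same Mayer-Vietoris property, since $S^{2k-1}$ is an absolute
neighborhood retract. For $\FF=X$ or $Y$, denote by $\FF(K,K')$ the homotopy fiber of
$\FF(K)\to\FF(K')$. For a polyhedral pair,
\begin{equation}\label{eq:piY}
\pi_qY(K,K')\cong H^{2k-1-q}(K,K';\Q),\qquad q\geq2 .
\end{equation}
For $j=2k-1-q$, we say that \emph{$\rho$ vanishes on $H^j(K,K')$} if
$\pi_qY(K,K')\to\pi_qX(K,K')$ is zero.

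Proposition \ref{prop:MV} proves Theorem \ref{thm:vanish} for $q=1$. It remains to consider
$k\geq3$ and $k\leq j\leq2k-3$.

\subsection{The torus}
Let $\T^k=(\R/\mathbb Z)^k$.

\begin{prop}\label{prop:torus}
The map $\rho$ vanishes on $H^k(\T^k)$.
\end{prop}

\begin{proof}
Put $\GG=G(\T^k)_0$. There is a fibration sequence $\BB(\T^k)\to B\GG^\delta\to B\GG$ with
simply connected base. Applying $\Q_\infty$, we get an exact sequence
\begin{equation}\label{eq:les}
\pi_k(\Q_\infty B\GG^\delta)\to\pi_k(B\GG)=\pi_{k-1}(\GG)\to\pi_{k-1}X(\T^k),
\end{equation}
whose last arrow is induced by the projection to $\BB(\T^k)$. The classes coming from
$Y(\T^k)$ lie in the summands of \eqref{eq:pi} with $k_i=k$. It suffices to show that these
summands are in the image of the first arrow.

Let $T\subset G$ be a maximal torus, $\ttt$ be its Lie algebra, and $\mathsf W$ be the Weyl
group. Choose a finite subgroup $\widetilde{\mathsf W}$ of the normalizer of $T$ which maps
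onto $\mathsf W$ \cite{Tits}. Let $\Gamma\subset\Hom(\T^k,T)$ be the subgroup generated by
the elements $whw^{-1}h^{-1}$, for $w\in\widetilde{\mathsf W}$ and $h\in\Hom(\T^k,T)$. It has
finite index because $\ttt^{\mathsf W}=0$, and it is contained in $\GG$ because $G$ is
connected. We obtain a subgroup
$$
\Pi=\Gamma\rtimes\widetilde{\mathsf W}\subset\GG^\delta .
$$
The invariant constant forms on the torus $B\Gamma$ give a model of $B\Pi$ with zero
differential,
$$
R=H^*(B\Pi)=\bigl(\wedge(\ttt^*\otimes\R^k)\bigr)^{\mathsf W}.
$$
We have $R^1=0$. So $\Q_\infty B\Pi$ is a simply connected formal space with cohomology $R$.
For such a space, the image of the rational Hurewicz map is the annihilator of the
decomposable classes \cite{HS}.

The inclusion $\Pi\subset\GG$ defines a $G$-bundle on $\T^k\times B\Pi$. Over
$\T^k\times B\Gamma$, it reduces to a $T$-bundle with Chern class
$\pm\sum_a\alpha_a\xi_a$. Here the $\alpha_a$ form the standard basis of $H^1(\T^k)$, and
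$\xi_a\in H^1(\Gamma,\ttt)$ sends a homomorphism to its $a$-th partial derivative. The
characteristic class defined by $p_i$ therefore has bidegree $(k_i,k_i)$. It has a component
of degree $k$ along $B\Pi$ only if $k_i=k$, and then it equals
$$
\pm k!\,\alpha_1\cdots\alpha_k\,\kappa_i,\qquad\kappa_i=p_i(\xi_1,\dots,\xi_k)\in R^k .
$$

The classes $\kappa_i$ with $k_i=k$ are linearly independent modulo decomposables. Indeed,
substitute $\xi_a=\varepsilon_ax$, where the $\varepsilon_a$ are odd variables and
$x\in\ttt$. This gives an algebra homomorphism
$$
R^{>0}\to\wedge(\varepsilon_1,\dots,\varepsilon_k)\otimes(S^{>0}\ttt^*)^{\mathsf W}
$$
which sends $\kappa_i$ to $\varepsilon_1\cdots\varepsilon_k\,p_i|_\ttt$. By Chevalley's
theorem, the $p_i|_\ttt$ are independent modulo decomposables.

Hence, there are elements of $\pi_k(\Q_\infty B\Pi)$ on which the $\kappa_i$ take arbitrary
rational values. By Section \ref{sec:thom}, an element of $\pi_k(B\GG)$ is determined by the
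K\"unneth components of the classes $p_i$. So the images of these elements fill the summands
with $k_i=k$.
\end{proof}

\subsection{Cubes}
Let $I=[0,1]$, and regard $I^j$ as a subset of $\R^j$. Note that $X$ is not homotopy
invariant, so all maps below have to be actual morphisms of germs.

\begin{prop}\label{prop:cube}
For $k\leq j\leq2k-3$, the map $\rho$ vanishes on $H^j(I^j,\partial I^j)$.
\end{prop}

\begin{proof}
First let $j=k$. For $J\subset\{1,\dots,k\}$, let $\T^J$ be the coordinate subtorus regarded
as a manifold, and $K_J$ be the same set regarded as a subset of $\T^k$. For $\FF=X$ or $Y$,
the spaces $\FF(\T^J)$ form a cubical diagram. Denote its total homotopy fiber by $\FF'$. In
each direction, the cube has a section given by a coordinate projection. Taking fibers one
direction at a time, we see that $\pi_*\FF'\to\pi_*\FF(\T^k)$ is injective. By Proposition
\ref{prop:torus}, the map $\pi_{k-1}Y'\to\pi_{k-1}X'$ is zero.

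By the Mayer-Vietoris property, the total homotopy fiber of the cube $\FF(K_J)$ is
$\FF(\T^k,\Sigma)$, where $\Sigma$ is the union of the proper coordinate subtori. Choose a
smooth map $\T^1\to\T^1$ of degree one which sends a neighborhood of $0$ to $0$. Its $k$-th
Cartesian power defines compatible morphisms $K_J\to\T^J$. Together with the projection
$I^k\to\T^k$, they give natural maps
$$
\FF'\to\FF(\T^k,\Sigma)\to\FF(I^k,\partial I^k).
$$
For $\FF=Y$, both maps are weak equivalences. This proves the case $j=k$.

For the induction step from $j$ to $j+1$, let $L\subset\partial I^{j+1}$ be the union of all
facets other than $I^j\times\{1\}$. Projection, excision and the connecting homomorphism of a
triple give natural maps
\begin{multline*}
\pi_{q+1}\FF(I^j,\partial I^j)\to\pi_{q+1}\FF(I^j\times\{1\},\partial I^j\times\{1\})\\
\cong\pi_{q+1}\FF(\partial I^{j+1},L)\to\pi_q\FF(I^{j+1},\partial I^{j+1}).
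\end{multline*}
For $\FF=Y$, they are isomorphisms, and the statement follows.
\end{proof}

\subsection{The transfer}
The cohomology of $M$ need not be spanned by classes pulled back from spheres, as the
example of $\mathbb{CP}^2$ shows. We use immersed submanifolds instead, and add up the
contributions of different sheets. For this purpose, we replace spaces by chain complexes.

For a pointed space $Z$, let $\lambda Z$ be Quillen's Lie model \cite{Quillen} of its
$1$-connected cover, regarded as a chain complex and shifted by one. This is a functor, and
$H_q(\lambda Z)=\pi_qZ$ for $q\geq2$. Quillen's functor is an equivalence of homotopy
theories, and homotopy fiber products of connected DGLAs are truncations of those of the
underlying complexes. Hence, $\lambda$ preserves homotopy fiber products up to a map which is
an isomorphism on $H_q$ for all $q\geq2$.

Let $K$ be a finite simplicial complex in a manifold and $K'$ be a subcomplex. For $\FF=X$ or
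$Y$, let $\widehat\FF(K,K')$ be the total complex of
$$
\prod_{\sigma_0\subsetneq\dots\subsetneq\sigma_m,\ \ \sigma_m\not\subset K'}\lambda\FF(\sigma_0),
\qquad m\geq0,
$$
where the product is over chains of closed simplices of $K$, and the differential in $m$ is the
alternating sum of omissions. For $K'=\emptyset$, this is the homotopy limit of
$\lambda\FF(\sigma)$ over all simplices. There are isomorphisms
\begin{equation}\label{eq:hat}
\pi_q\FF(K,K')\cong H_q\widehat\FF(K,K'),\qquad q\geq2,
\end{equation}
compatible with $\rho$ and with inclusions of pairs. Indeed, the natural map
$\lambda\FF(K)\to\widehat\FF(K)$ is a quasi-isomorphism if $K$ is a simplex. By the
Mayer-Vietoris property and induction on the number of simplices, it is an isomorphism on
$H_{\geq2}$ for all $K$. The relative case follows from the five lemma.

The constant maps give quasi-isomorphisms $\Q[2k-1]\simeq\lambda S^{2k-1}\to\lambda Y(\sigma)$,
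natural for all morphisms of simplices. They identify $\widehat Y(K,K')$, up to
quasi-isomorphism and shift, with the rational cochain complex of the barycentric subdivision
of $(K,K')$.

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Let $2\leq q<k$, $j=2k-1-q$, and $0\neq u\in H^j(M,\Q)$. By Serre's theorem, a nonzero multiple
of $u$ comes from stable cohomotopy. Stable cohomotopy is the bordism group of immersions with
trivialized normal bundle \cite{KS}. So, after multiplying $u$ by an integer, we find a closed
manifold $Z$ and a local diffeomorphism
$$
h:Z\times\R^j\to M\qquad\text{with}\qquad u=h_!(u_0).
$$
Here $u_0\in H^j_c(Z\times\R^j,\Q)$ is the Thom class, and $h_!$ is summation over the sheets.

Put $N_r=Z\times[-r,r]^j$. Choose a fine triangulation of $M$; one triangulation can be used for
all $u$ in a basis of $H^j(M,\Q)$. By \eqref{eq:hat}, it suffices to show that $\rho$ kills the
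class in $H_q\widehat Y(M)$ which corresponds to $u$.

By a \emph{lift} of a simplex we mean its image under a continuous section of $h$. Let $Q$ be the
finite simplicial complex formed by the lifts which meet $N_3$, together with their faces. Let
$Q_r\subset Q$ consist of the simplices which do not meet $N_r$. If the triangulation is fine
enough, then $N_3\subset Q$,
\begin{equation}\label{eq:sandwich}
Q_3\subset Q\setminus{\rm int}\,N_2\subset Q_1,
\end{equation}
and the following holds: if a lift $\tilde\sigma$ of $\sigma$ meets $N_3$, then every simplex
containing $\sigma$ has a unique lift containing $\tilde\sigma$.

On each component, $H^j(N_2,\partial N_2)$ is pulled back from the cube. By Proposition
\ref{prop:cube}, $\rho$ vanishes on it. By \eqref{eq:sandwich}, the map
$\FF(Q,Q_1)\to\FF(Q,Q_3)$ factors through
$$
\FF(Q,Q\setminus{\rm int}\,N_2)\simeq\FF(N_2,\partial N_2).
$$
Using \eqref{eq:hat}, we conclude that $\rho$ kills the image of $H_q\widehat Y(Q,Q_1)$ in
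$H_q\widehat Y(Q,Q_3)$. This image contains the Thom class $u_0$, since $Q_1$ does not meet
$Z\times\{0\}$.

The map $h$ is an isomorphism from the germ of $\tilde\sigma$ to the germ of $\sigma$, so it
identifies $\lambda\FF(\tilde\sigma)$ with $\lambda\FF(\sigma)$. Define
$$
h_!:\widehat\FF(Q,Q_3)\to\widehat\FF(M)
$$
by summing a cochain over all lifts of a given chain of simplices. If the largest simplex of a
lifted chain meets $N_3$, then every enlargement of the chain by one simplex lifts uniquely.
Hence, $h_!$ is a chain map. It commutes with $\rho$, and for $\FF=Y$ it is the usual summation of
cochains over the sheets. Therefore,
$$
\rho(u)=\rho(h_!u_0)=h_!\rho(u_0)=0 .
$$
\end{proof}

\section{The ordinary current algebra}

Split the right hand side of \eqref{eq:pi}, summed over $q\geq1$, as $\pi^+\oplus\pi^-$. Here
$\pi^+$ is the sum of the terms $H^j(M,\Q)$ with $j<k_i$, and $\pi^-$ is the sum of those with
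$j\geq k_i$. The condition $j\geq k_i$ is equivalent to $q<k_i$. Applying Theorem
\ref{thm:vanish} to maps $S^{2k_i-1}\to G$ dual to the classes $\eta_i$, we obtain that
\begin{equation}\label{eq:minus}
\pi^-\to\pi_*X(M)\quad\text{is zero.}
\end{equation}

\subsection{Invariant forms on $G(M)$}

\begin{thm}\label{thm:all}
The classes in $H^*(G(M)_0)$ represented by continuous cocycles of $C^\infty(M,\g)$ form the
subalgebra generated by the classes $\int_\gamma\eta_i$ with $\dim\gamma<k_i$.
\end{thm}

\begin{proof}
By \eqref{eq:quillen} and Proposition \ref{prop:construct}, all elements of this subalgebra are
represented. It is a free graded commutative algebra on the dual of $\pi^+$. It remains to bound
the dimension of the space of represented classes in each degree.

Integration of a closed left-invariant form over simplices gives a cocycle on $\BB(M)$. So a
represented class vanishes on the kernel of
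\begin{equation}\label{eq:homology}
H_*(G(M)_0)\to H_*(\BB(M))=H_*(X(M)).
\end{equation}
The group $G_\bullet(M)$ acts on $\BB(M)$ from the right, so this kernel is a right ideal of the
Pontryagin algebra. By \eqref{eq:minus}, it contains the Hurewicz image of $\pi^-$. By the
Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems, $H_*(G(M)_0)$ is spanned by ordered monomials
in a basis of $\pi^-\oplus\pi^+$, with the elements of $\pi^-$ placed first. Hence, the image of
\eqref{eq:homology} is spanned by the ordered monomials in a basis of $\pi^+$. This is the
required bound.
\end{proof}

\begin{rem}
Thus every class of $G(M)_0$ contains a left-invariant form if and only if $H^j(M)=0$ whenever
$k_i\leq j\leq2k_i-2$ for some $i$. For $G=SU(N)$, the condition is $H^j(M)=0$ for
$2\leq j\leq2N-2$. By Theorem \ref{thm:Dg}, no condition is needed for the homotopy equivalent
group $\SG(M,D\g)$.
\end{rem}

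\subsection{Families of bundles over spheres}
For $m\geq2$, a map $\beta:S^m\to BG(M)_0$ defines a principal $G$-bundle on $M\times S^m$ which
is trivial on the fibers $M\times\{b\}$. Denote its Chern-Weil classes by ${\rm cw}(p)$. A family
over a base $B$ is \emph{flat} if it comes from a homomorphism $\pi_1B\to G(M)_0$.

\begin{thm}\label{thm:flat}
The class $\beta_*[S^m]$ lies in the image of
$$
H_m(BG(M)_0^\delta,\Q)\to H_m(BG(M)_0,\Q)
$$
if and only if $\int_{\gamma\times S^m}{\rm cw}(p_i)=0$ for all $i$ and all cycles $\gamma$ in $M$
of dimension less than $m$.
\end{thm}

\begin{proof}
For a cycle of dimension $j=2k_i-m$, the condition $j<m$ is equivalent to $j<k_i$. So the
vanishing condition says that the element of $\pi_{m-1}(G(M))$ defined by $\beta$ lies in $\pi^-$.

Necessity is Bott's argument. A multiple of a rational homology class of $BG(M)_0^\delta$ is
represented by a flat family over a closed oriented manifold $B$. Such a family has a connection
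which is flat along $B$. Its curvature $F$ has degree at least one along $M$, and so $p_i(F)$ has
degree at least $k_i$ along $M$.

Conversely, suppose that $\beta$ defines an element of $\pi^-$. By \eqref{eq:minus} and the exact
sequence \eqref{eq:les}, written for $M$ and in degree $m$, it lifts to
$\pi_m(\Q_\infty BG(M)_0^\delta)$. The group $G(M)_0$ is perfect, being a quotient of
$\pi_1\BB(M)$. So $\Q_\infty$ does not change the rational homology of $BG(M)_0^\delta$, and the
Hurewicz image of the lift is the required class.
\end{proof}

\begin{rem}
Let $M$ be oriented of dimension $2n-3\geq3$, and $p$ be indecomposable of degree $n$. The FMS
class transgresses to $\int_M{\rm cw}(p)\in H^3(BG(M)_0)$. Theorem \ref{thm:flat} with $m=3$ shows
that this class remains nonzero in the real cohomology of the abstract group $G(M)_0$. For $n=2$
and $M=S^1$, it vanishes there by Bott's argument.
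\end{rem}

\begin{thebibliography}{99}

\bibitem{AS}
A. Alekseev, P. \v Severa, Equivariant cohomology and current algebras, arXiv:1007.3118.

\bibitem{BR}
T. Baird, D. Ramras, Smoothing maps into algebraic sets and spaces of flat connections,
Geom. Dedicata {\bf 174} (2015), 359--374.

\bibitem{BCRS}
L. Bonora, P. Cotta-Ramusino, M. Rinaldi, J. Stasheff, The evaluation map in field theory,
sigma-models and strings I, Commun. Math. Phys. {\bf 112} (1987), 237--282.

\bibitem{BK}
A. Bousfield, D. Kan, Homotopy limits, completions and localizations, Lecture Notes in
Math. {\bf 304}, Springer-Verlag, Berlin, 1972.

\bibitem{Br}
J.-L. Brylinski, Differentiable cohomology of gauge groups, arXiv:math/0011069.

\bibitem{Bunke}
U. Bunke, A regulator for smooth manifolds and an index theorem, arXiv:1407.1379.

\bibitem{F}
L. Faddeev, Operator anomaly for the Gauss law, Phys. Lett. {\bf B 145} (1984), 81--84.

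\bibitem{FS}
L. Faddeev, S. Shatashvili, Algebraic and Hamiltonian methods in the theory of nonabelian
anomalies, Teoret. Mat. Fiz. {\bf 60} (1984), 206--217.

\bibitem{HS}
S. Halperin, J. Stasheff, Obstructions to homotopy equivalences, Adv. Math. {\bf 32} (1979),
233--279.

\bibitem{KT}
F. Kamber, P. Tondeur, Foliated bundles and characteristic classes, Lecture Notes in Math.
{\bf 493}, Springer-Verlag, Berlin, 1975.

\bibitem{Karoubi}
M. Karoubi, Homologie cyclique et $K$-th\'eorie, Ast\'erisque {\bf 149} (1987).

\bibitem{KTT}
D. Kishimoto, M. Takeda, M. Tsutaya, The space of commuting elements in a Lie group and maps
between classifying spaces, preprint, 2023.

\bibitem{KS}
U. Koschorke, B. Sanderson, Self-intersections and higher Hopf invariants, Topology {\bf 17}
(1978), 283--290.

\bibitem{Kumar}
S. Kumar, Non-representability of cohomology classes by bi-invariant forms (gauge and
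Kac-Moody groups), Commun. Math. Phys. {\bf 106} (1986), 177--181.

\bibitem{Maier}
P. Maier, Central extensions of topological current algebras, Banach Center Publ. {\bf 55}
(2002), 61--76.

\bibitem{Mickelsson}
J. Mickelsson, Chiral anomalies in even and odd dimensions, Commun. Math. Phys. {\bf 97}
(1985), 361--370.

\bibitem{Pirashvili}
T. Pirashvili, On Leibniz homology, Ann. Inst. Fourier (Grenoble) {\bf 44} (1994), 401--411.

\bibitem{PS}
A. Pressley, G. Segal, Loop groups, Oxford University Press, 1986.

\bibitem{Quillen}
D. Quillen, Rational homotopy theory, Ann. of Math. {\bf 90} (1969), 205--295.

\bibitem{Thom}
R. Thom, L'homologie des espaces fonctionnels, Colloque de topologie alg\'ebrique, Louvain,
1956, pp. 29--39.

\bibitem{Thurston}
W. Thurston, Foliations and groups of diffeomorphisms, Bull. Amer. Math. Soc. {\bf 80}
(1974), 304--307.

\bibitem{Tits}
J. Tits, Normalisateurs de tores I. Groupes de Coxeter \'etendus, J. Algebra {\bf 4} (1966),
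96--116.

\end{thebibliography}
\end{document}
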